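\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{discussion}{Discussion}
\newtheorem{lemma}{Lemma}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bl}{\bar{\lambda}}
\newcommand{\oU}{\overline{U}}
\newcommand{\oV}{\overline{V}}

\begin{document}
\title{On the Maximizers in Marton's Inner Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the structure theorem of Gohari, El Gamal and
Anantharam for the maximizers of $I(U;Y)+I(V;Z)-I(U;V)$, and of its
extension to the sum-rate of Marton's inner bound. One perturbation,
involving two cells of the table $(u,v)\mapsto x$, shows that the
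first-order optimality condition holds strictly. All three parts of the
structure theorem follow. In particular its hardest part, which
generalizes the exclusion of the XOR mapping, is obtained by summing over
the cells. The extension to the sum-rate then needs only convexity and the
chain rule. No earlier result on Marton's bound is assumed.
\end{abstract}

\section{Introduction}
Let $q(y,z|x)$ be a two-receiver broadcast channel with finite alphabets
$\cX$, $\cY$ and $\cZ$. Marton's coding scheme \cite{Marton} achieves the
sum-rate
\begin{align*}
&\min\{I(W;Y),I(W;Z)\}\\
&\qquad+I(U;Y|W)+I(V;Z|W)-I(U;V|W)
\end{align*}
for every $(U,V,W,X,Y,Z)\sim p(u,v,w,x)q(y,z|x)$. Optimizing this
expression is a non-convex problem, and in practice one relies on
structural information about the maximizers. The recent proof that
Marton's bound can be smaller than the capacity region \cite{HLL} uses
information of this kind.

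Gohari, El Gamal and Anantharam \cite[Theorems 1 and 2]{GEA} described the
maximizers in two stages, first for a fixed input distribution without
$W$, and then with $W$. We give a simpler proof of both theorems, under
the same hypotheses and with slightly stronger conclusions. Numbering and
comparisons refer to the arXiv version of \cite{GEA}.

\emph{Maximizers for a fixed input distribution:} Fix $p(x)$ and maximize
\[
J=I(U;Y)+I(V;Z)-I(U;V)
\]
subject to $X$ being a function $\xi(U,V)$. For binary inputs, the XOR
mapping was eliminated by Jog and Nair \cite{JN} for one channel, and by
Nair, Wang and Geng \cite{NWG} in general. Theorem 1 of \cite{GEA} treats
arbitrary alphabets. It asserts that $p(u,v)$ has full support, that the
row and column counts of $\xi$ (its \emph{profile}) are not an average of
those of other mappings, and that a first-order condition holds.

In \cite{GEA} the first and third assertions come from moving mass between
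two cells, an additive perturbation of the type used in \cite{JN,NWG}. The
second has a separate proof, with three appendices. There every cell is
randomized so as to preserve $p(u,x)$ and $p(v,x)$, and the randomness of
one cell is then appended to an auxiliary variable. Appending independent
randomness is a standard way to make an encoder deterministic; see
\cite{HP} and \cite[Fact 1]{JN}.

We borrow both the transfer of mass and the appended randomness. The new
point is to use them in the same step. After mass $\epsilon$ is moved into
a cell holding a different symbol, one biased bit makes the encoder
deterministic again. Appending this bit gains an amount of order
$\epsilon$, so the first-order condition must be \emph{strict}. The
assertion on profiles is then a corollary, and its separate construction
is not needed.

We know of no later proof of the theorem by a different route. The closest
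later arguments are a second treatment of the XOR case through
data-processing constants \cite{GNA}, and a proof by strict convexity that
maximizers of a related functional, with free input distribution, are
deterministic \cite[Lemma 3]{LH}.

\emph{Maximizers for the sum-rate:} Theorem 2 of \cite{GEA} carries the
above properties over to the problem with $W$, and adds cardinality bounds
and two information inequalities. Its proof takes two more appendices. It
imports the cardinality theorem and the entropy expansions of \cite{GA},
and follows a second objective, $I(W;Y)+I(W;Z)$, through every reduction.
We instead adapt the convexity argument that Gohari and Anantharam give as
an alternative proof in \cite{GA} for a problem without $W$. We also
dispense with the second objective. It matters only for two extreme
weights, and for these one auxiliary variable can be taken constant.

Section \ref{sec:main} states the two theorems, and Section
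\ref{sec:proofs} proves them.

\section{Main}\label{sec:main}
Logarithms are natural and $D(\cdot\|\cdot)$ is relative entropy. As in
\cite{GEA}, maximizations range over auxiliary variables on all finite
alphabets, and $(Y,Z)$ is always generated from $X$ by the channel.

\subsection{Maximizers for a fixed input distribution}
The following notions are those of \cite{GEA}.

\begin{definition}
The channel is \emph{positive} if all the numbers $q(y|x)$ and $q(z|x)$
are positive. It is \emph{irreducible} if, whenever $x\ne x'$, either
$q(y|x)\ne q(y|x')$ for some $y$ or $q(z|x)\ne q(z|x')$ for some $z$.
\end{definition}

\begin{definition}
Regard a mapping $\eta:\cU\times\cV\to\cX$ as a table with cells $(u,v)$.
Its \emph{profile} is the vector of all the counts
\begin{align*}
a_\eta(u,x)&=|\{v:\eta(u,v)=x\}|,\\
b_\eta(v,x)&=|\{u:\eta(u,v)=x\}|.
\end{align*}
\end{definition}

Given $p(x)$, call a distribution of $(U,V,X)$ \emph{admissible} if
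$X\sim p(x)$ and $X$ is a function of $(U,V)$.

\begin{theorem}\label{thm:fixed}
Let the channel be positive and irreducible, and fix $p(x)$. Let
$p(u,v,x)$ maximize $J$ among admissible distributions. Discard the
symbols of $\cU$ and $\cV$ of probability zero, and write $X=\xi(U,V)$.
Then:
\begin{itemize}
\item All the probabilities $p(u,v)$, $p(u,y)$ and $p(v,z)$ are positive.
\item The profile of $\xi$ is not a convex combination of profiles of
mappings $\cU\times\cV\to\cX$ different from $\xi$.
\item For $x\in\cX$ put
\begin{align}
f_u(x)&=\textstyle\sum_y q(y|x)\log p(u,y),\label{eq:f}\\
g_v(x)&=\textstyle\sum_z q(z|x)\log p(v,z),\label{eq:g}\\
h(x)&=\min_{u,v}\,[\log p(u,v)-f_u(x)-g_v(x)].\label{eq:h}
\end{align}
In every cell,
\[
\log p(u,v)=\max_x\,[f_u(x)+g_v(x)+h(x)],
\]
and $x=\xi(u,v)$ attains the maximum. No other $x$ with $p(x)>0$
attains it.
\end{itemize}
\end{theorem}

\begin{discussion}
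This is \cite[Theorem 1]{GEA} with the last sentence added. To see what
that sentence does, take $u_0\ne u_1$ and $v_0\ne v_1$ with
$\xi(u_0,v_0)=\xi(u_1,v_1)=x$. As noted in \cite{GEA}, applying the third
bullet at this $x$ to the four cells gives
\[
p(u_0,v_0)\,p(u_1,v_1)\le p(u_0,v_1)\,p(u_1,v_0).
\]
Now the inequality is strict unless all four cells hold $x$. An XOR
pattern would make it strict in both directions, which is absurd. Our
proof of the second bullet is this argument applied to the whole table.
\end{discussion}

\subsection{Maximizers for the sum-rate}
For $\lambda\in[0,1]$ write $\bl=1-\lambda$, and let $T_\lambda$ be the
supremum over $p(u,v,w,x)$ of
\begin{align*}
F_\lambda={}&\lambda I(W;Y)+\bl I(W;Z)\\
&+I(U;Y|W)+I(V;Z|W)-I(U;V|W).
\end{align*}
Marton's sum-rate equals $\min_\lambda T_\lambda$ \cite[Claim 2]{GEA};
this motivates the definition but is not used below. Let $\cU_w$ and
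$\cV_w$ be the supports of $p(u|w)$ and $p(v|w)$. Let $r_Y$ and $r_Z$ be
the ranks of the matrices $q(y|x)$ and $q(z|x)$, so that
\[
r_Y\le\min(|\cX|,|\cY|),\qquad r_Z\le\min(|\cX|,|\cZ|).
\]

\begin{theorem}\label{thm:sum}
Let the channel be positive and irreducible, and let $\lambda\in[0,1]$.
Then $T_\lambda$ is attained by a distribution with all of the following
properties, where $w$ is any symbol with $p(w)>0$.
\begin{itemize}
\item $|\cU|\le r_Y$, $|\cV|\le r_Z$ and $|\cW|\le|\cX|$.
\item $H(X|UVW)=0$, and $p(u,v|w)>0$ on $\cU_w\times\cV_w$. Write
$\xi^{(w)}:\cU_w\times\cV_w\to\cX$ for the mapping that gives $X$ when
$W=w$.
\item The profile of $\xi^{(w)}$ is not a convex combination of profiles
of other mappings $\cU_w\times\cV_w\to\cX$.
\item Define $f_{u,w}$, $g_{v,w}$ and $h_w$ by
(\ref{eq:f})--(\ref{eq:h}), using $p(\cdot|w)$, $\cU_w$ and $\cV_w$. These
functions are finite, and on $\cU_w\times\cV_w$
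\[
\log p(u,v|w)=\max_x\,[f_{u,w}(x)+g_{v,w}(x)+h_w(x)],
\]
with the maximum attained at $x=\xi^{(w)}(u,v)$.
\item If $(U_w,V_w,X_w,Y_w,Z_w)\sim p(u,v,x,y,z|w)$, then
\begin{align}
I(\oU;Y_w)&\ge I(\oU;V_wZ_w),\label{eq:lnU}\\
I(\oV;Z_w)&\ge I(\oV;U_wY_w)\label{eq:lnV}
\end{align}
for all Markov chains $\oU\to U_w\to V_wX_wY_wZ_w$ and
$\oV\to V_w\to U_wX_wY_wZ_w$.
\end{itemize}
\end{theorem}

\begin{discussion}
This is \cite[Theorem 2]{GEA}, with ranks in place of the minima of
alphabet sizes. Using ranks saves a distinction of cases in the proof. The
later bound $|\cU|+|\cV|\le|\cX|+1$ of \cite{AGN} is a different
improvement, which we neither use nor reprove.
\end{discussion}

\section{Proofs}\label{sec:proofs}
In the setting of Theorem \ref{thm:fixed}, positivity of the channel gives
$p(u,y)>0$ and $p(v,z)>0$. Hence $f_u$ and $g_v$ are finite, and we may
set
\[
s_x(u,v)=\log p(u,v)-f_u(x)-g_v(x)\in[-\infty,\infty).
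\]

\begin{lemma}\label{lem:strict}
Every cell has $p(u,v)>0$. If $p(x)>0$, the cells minimizing $s_x$ are
exactly those with $\xi(u,v)=x$.
\end{lemma}

\begin{IEEEproof}
Take any $(u',v',x)$ with $p(u',v',x)>0$, and any cell
$(u,v)\ne(u',v')$. Obtain $p_\epsilon$ from $p$ by moving a small mass
$\epsilon$ from $(u',v',x)$ to $(u,v,x)$. This preserves the distribution
of $X$, and so the first two terms of
\[
J=H(Y)+H(Z)+H(UV)-H(UY)-H(VZ).
\]
The other three terms, with their signs, have right derivatives
$\log p(u',v')-\log p(u,v)$, $f_u(x)-f_{u'}(x)$ and $g_v(x)-g_{v'}(x)$ at
$\epsilon=0$. Therefore
\[
\Delta:=\lim_{\epsilon\downarrow0}\frac{J(p_\epsilon)-J(p)}{\epsilon}
=s_x(u',v')-s_x(u,v),
\]
where $\Delta=+\infty$ if $p(u,v)=0$.

If $p(u,v)=0$ or $\xi(u,v)=x$, then $p_\epsilon$ is admissible, so
$\Delta\le0$. Thus $p(u,v)=0$ is impossible. Also $s_x$ is constant on the
cells holding $x$, since any two of them can exchange roles.

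It remains to show that $\Delta<0$ when $\xi(u,v)=x_0\ne x$. By
irreducibility and the symmetry between $(U,Y)$ and $(V,Z)$, we may assume
that $q(y|x)\ne q(y|x_0)$ for some $y$. Draw $(U,V)$ from $p_\epsilon$,
and let $B$ be an independent bit with
$P(B=1)=\epsilon/(p(u,v)+\epsilon)$. Set
\[
X=\begin{cases}
x&\text{if }(U,V,B)=(u,v,1),\\
\xi(U,V)&\text{otherwise.}
\end{cases}
\]
The first case has probability $\epsilon$, so $(U,V,X)\sim p_\epsilon$.
The triple $((U,B),V,X)$ is admissible. Since $I(UB;V)=I(U;V)$, its value
of $J$ is $J(p_\epsilon)+I(B;Y|U)$. By the maximality of $p$,
\begin{align}
J(p)-J(p_\epsilon)&\ge I(B;Y|U)\nonumber\\
&\ge\epsilon\,D\big(P_{Y|U=u,B=1}\,\big\|\,P_{Y|U=u}\big).
\label{eq:gain}
\end{align}
In the last step we wrote $I(B;Y|U)$ as an average of relative entropies
and kept the term $(U,B)=(u,1)$, whose weight is at least $\epsilon$. As
$\epsilon\downarrow0$, the two distributions in (\ref{eq:gain}) tend to
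\[
p(y|u)+p(v|u)[q(y|x)-q(y|x_0)]\quad\text{and}\quad p(y|u).
\]
These are different and the second has full support, so the relative
entropy has a positive limit. Dividing (\ref{eq:gain}) by $\epsilon$ gives
$\Delta<0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:fixed}]
The \textbf{first bullet} has now been shown. Since $h(x)=\min s_x$,
\begin{equation}\label{eq:cell}
c(u,v,x):=f_u(x)+g_v(x)+h(x)\le\log p(u,v)
\end{equation}
for all $u,v,x$. When $p(x)>0$, Lemma \ref{lem:strict} says that equality
holds if and only if $x=\xi(u,v)$. Every symbol in the table of $\xi$ has
positive probability, so the \textbf{third bullet} follows.

For the \textbf{second bullet}, assign to each mapping $\eta$ the number
\begin{align*}
L(\eta)&=\sum_{u,v}c(u,v,\eta(u,v))\\
&=\sum_{u,x}a_\eta(u,x)[f_u(x)+h(x)]+\sum_{v,x}b_\eta(v,x)g_v(x).
\end{align*}
This is a linear function of the profile. Suppose that the profile of
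$\xi$ is an average, with weights $\alpha_t>0$, of the profiles of
mappings $\xi_t\ne\xi$. Counts are non-negative, so each $\xi_t$ uses only
symbols that occur in $\xi$. Summing (\ref{eq:cell}) over the cells, with
its condition for equality, gives $L(\xi_t)<L(\xi)$ for every $t$. This
contradicts $L(\xi)=\sum_t\alpha_tL(\xi_t)$.
\end{IEEEproof}

The next lemma supplies the cardinality bounds. Its method is the
convexity argument of \cite{GA}. The constraint in step 2 comes from
\cite[Appendix A]{GEA}, and step 4 is the reduction of $W$ in \cite{JN}.

\begin{lemma}\label{lem:reduce}
Any $p(u,v,w,x)$ can be changed, without decreasing $F_\lambda$ or adding
points to its support, so that $H(X|UVW)=0$, $W$ takes at most $|\cX|$
values, and $|\cU_w|\le r_Y$ and $|\cV_w|\le r_Z$ for each of them.
\end{lemma}

\begin{IEEEproof}
Expanding the mutual informations gives
\begin{align*}
F_\lambda={}&H(UVW)-H(U|WY)-H(V|WZ)\\
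&-\lambda H(W|Y)-\bl H(W|Z).
\end{align*}
Conditional entropy is concave in the joint distribution, so each of the
last four terms, with its sign, is convex in $p$. Each step below
describes a polytope containing the current $p$ on which $F_\lambda$ is
convex, and replaces $p$ by a maximizing vertex. Zero probabilities are
kept at zero, so no step undoes an earlier one. Recall that at a vertex of
$\{m\ge0:Am=b\}$, the columns of $A$ that correspond to positive
coordinates are linearly independent.
\begin{enumerate}
\item Fix $p(u,v,w)$ and vary $p(x|u,v,w)$. Then $H(UVW)$ is constant. At
a vertex, $X$ is a function of $(U,V,W)$.
\item Fix $p(v,x|u,w)$ and vary $p(u,w)$, keeping $p(w,y)$ unchanged. The
first two terms of $F_\lambda$ add up to
\[
H(V|UW)-H(Y|UW)+H(WY),
\]
which is affine on this polytope. At a vertex, for each $w$, the vectors
$(p(y|u,w))_y$ with $u\in\cU_w$ are linearly independent. They lie in the
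span of the vectors $(q(y|x))_y$, so $|\cU_w|\le r_Y$.
\item Repeat step 2 with $(U,Y)$ and $(V,Z)$ exchanged, to get
$|\cV_w|\le r_Z$.
\item Fix $p(u,v,x|w)$ and vary $p(w)$, keeping $p(x)$ unchanged. Then
$H(Y)$ and $H(Z)$ are constant, so $F_\lambda$ is affine by its
definition. At a vertex, at most $|\cX|$ of the $p(w)$ are positive.
\end{enumerate}
The resulting distribution has all the stated properties.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:sum}]
Relabeling $U$ and $V$ separately for each $w$ does not affect
$F_\lambda$. By Lemma \ref{lem:reduce}, the supremum may therefore be
taken over alphabets of sizes $r_Y$, $r_Z$ and $|\cX|$, where it is
attained by compactness. By the chain rule,
\begin{align}
F_\lambda={}&\big[I(UW;Y)+H(V|UW)\big]-H(V|WZ)\nonumber\\
&+\bl\,\big(I(W;Z)-I(W;Y)\big).\label{eq:chain}
\end{align}

Take any maximizer. If $\lambda=1$, replace $W$ by $(U,W)$ and $U$ by a
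constant. This preserves the square bracket in (\ref{eq:chain}) and does
not increase $H(V|WZ)$, so we still have a maximizer. If $\lambda=0$, make
$V$ constant in the same way. Then, for any $\lambda$, apply Lemma
\ref{lem:reduce} and relabel, keeping a constant variable constant. The
resulting maximizer $p$ satisfies the \textbf{first bullet} and has
$H(X|UVW)=0$.

Each $p(u,v,x|w)$ maximizes $J$ for the input distribution $p(x|w)$.
Otherwise, substituting a better distribution at this $w$ would preserve
$p(w,x)$ and increase $F_\lambda$. Theorem \ref{thm:fixed} now gives the
\textbf{second, third and fourth bullets}.

For the \textbf{fifth bullet} it suffices, by symmetry, to prove
(\ref{eq:lnU}). If $\lambda=1$, then $U$ is constant and both sides
vanish. Let $\lambda<1$. We may assume that $\oU$ is finite, because
mutual information is a supremum over finite quantizations. Generate $\oU$
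from $U$ when $W=w$, and let it be constant otherwise. As in
\cite[Appendix E]{GEA}, replace $W$ by $(W,\oU)$. Since
$\oU\to UW\to VXYZ$, the square bracket in (\ref{eq:chain}) is unchanged.
The change in the other terms cannot be positive, so
\begin{align*}
0&\ge I(\oU;V|WZ)+\bl\,\big(I(\oU;Z|W)-I(\oU;Y|W)\big)\\
&\ge\bl\,\big(I(\oU;VZ|W)-I(\oU;Y|W)\big)\\
&=\bl\,p(w)\big(I(\oU;V_wZ_w)-I(\oU;Y_w)\big).
\end{align*}
Since $\bl\,p(w)>0$, this is (\ref{eq:lnU}).
\end{IEEEproof}

\end{document}
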